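\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{mathrsfs}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\mre}{Re}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title[Convexity and contractive inequalities]{Convexity of holomorphic norms and the classification of contractive inequalities in the Gaussian limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inequalities of Carleman and Weissler for Bergman spaces have a common limit in the Fock space as the weight tends to infinity. We show that this limit is part of a convexity theorem: the Gaussian $L^p$ norm of $f(rz)$ is logarithmically convex in $(\log r,\log p)$ for every entire function $f$. Convexity and monotonicity turn out to account for every dimension-free inequality between products of such norms, and they restrict the inequalities that can hold for Hardy and Bergman spaces of Dirichlet series. We also prove that H\"older's inequality for the Gaussian pairing of entire functions holds precisely when $pq\geq4$. Finally, we obtain a small ball estimate of Carbery--Wright type in which the fourth moment takes the place of the degree.
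\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
Bohr's substitution $z_j=p_j^{-s}$ turns the Hardy and Bergman spaces of the infinite polydisc into spaces of Dirichlet series, $\mathscr{H}^p$ and $\mathscr{A}^p$. Since norms are multiplicative on products of functions of different variables, an inequality can survive in these spaces only if it holds with constant one. The classical examples are Carleman's inequality $\|f\|_{A^2(\DD)}\leq\|f\|_{H^1(\DD)}$ and Weissler's theorem \cite{Weissler80} that the dilation $P_rf(z)=f(rz)$ is a contraction from $H^p(\DD)$ to $H^q(\DD)$ when $r^2\leq p/q\leq1$.

Bayart, Brevig, Haimi, Ortega-Cerd\`a and Perfekt \cite{BBHOP} extended both results to certain weighted Bergman spaces $A^p_\alpha(\DD)$, applied them to multiplicative Hankel forms, and asked for the general case. Kulikov \cite{Kulikov22} proved that the norm of $A^p_\alpha(\DD)$ decreases along each line on which $\alpha/p$ is constant, and Melentijevi\'c \cite{Mel23} obtained Weissler's inequality for all weights when $q\geq2$. Very recently, the contractivity of the diagonal restriction was established in \cite{BGOS}, and the Schatten class threshold for Nehari's theorem on the infinite torus was found in \cite{MLZ}.

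The inequalities of Carleman, Weissler and Kulikov compare two norms. For three or more, the standard tool is convexity in $1/p$, which comes from H\"older's inequality. One would like to know what else is true, and ideally to have a list of all contractive inequalities. There is a natural place to begin. By the central limit theorem, every inequality for Hardy or Bergman spaces of the infinite polydisc implies one for the norms
\[\|f\|_p=\left(\int_{\CC^d}|f|^p\,d\gamma\right)^\frac{1}{p},\]
where $\gamma$ is the standard Gaussian measure. These are also the limits of the rescaled Bergman norms as $\alpha\to\infty$. In this limit the inequalities of Carleman and Weissler merge into a single one, due to Janson \cite{Janson83} and Carlen \cite{Carlen91}.

Our main result, proved in Section~\ref{sec:convex}, is that $\log\|P_rf\|_p$ is a convex function of $(\log r,\log p)$ for every entire function $f$. In particular,
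\[\|f\|_{\sqrt{pq}}^2\leq\|f\|_p\|f\|_q,\]
so that holomorphy replaces the harmonic mean in H\"older's inequality by the geometric mean. The proof uses the stochastic control formula of Bou\'e and Dupuis \cite{BD98} and Borell \cite{Borell00}. The new step is to let the exponent become a complex parameter in that formula. The same argument gives the Janson--Carlen inequality in a few lines.

In Section~\ref{sec:class} we show that nothing further is true. An inequality between products of powers of the norms $\|P_rf\|_p$ holds with a constant independent of the dimension if and only if it is a formal consequence of convexity and monotonicity. This gives the complete list in the Gaussian limit, and necessary conditions for every weight.

Section~\ref{sec:dual} concerns duality. We prove that
\[\left|\int_{\CC^d}f\overline{g}\,d\gamma\right|\leq\|f\|_p\|g\|_q\]
holds for analytic polynomials exactly when $pq\geq4$. The case $p=1$ is the Gaussian counterpart of the theorem on Hankel forms in \cite{MLZ}.

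In Section~\ref{sec:small} we use a complex multiple of the optimal control to study small values of entire functions. The outcome is a version of the Carbery--Wright inequality \cite{CW01} in which the degree is replaced by $\log(\|f\|_4/\|f\|_2)$, a quantity that can be computed from the coefficients.

The classification is complete only for the limiting weight. For finite weights we prove the necessary conditions just mentioned and a weaker convexity theorem in one variable (Theorem~\ref{thm:disc}). The full problem for $\mathscr{H}^p$ and $\mathscr{A}^p$ is not solved here.

\subsection*{Notation} The letters $C$ and $c$ denote positive absolute constants, unless stated otherwise, and $p_j$ is the $j$th prime. For a real function $U$ on $\CC^d$ we write $\partial U=(\partial U/\partial z_j)_j$, $\overline{\partial}U=\overline{\partial U}$ and $\Delta U=\sum_j\partial^2U/\partial z_j\partial\overline{z_j}$. Vectors in $\CC^d$ are multiplied coordinatewise. Increasing and decreasing are meant in the weak sense.

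\section{Convexity of norms in Fock and Bergman spaces} \label{sec:convex}
\subsection{Preliminaries} Let $m$ be normalized area measure on $\DD$. For $\alpha>1$ put $dm_\alpha=(\alpha-1)(1-|w|^2)^{\alpha-2}\,dm$, and let $m_1$ be normalized arc length on the unit circle. The norm of $A^p_\alpha(\DD^d)$, $1\leq d\leq\infty$, is the $L^p$ norm with respect to the product of $d$ copies of $m_\alpha$. Thus $A^p_1=H^p$.

The measure $\gamma$ has density $\pi^{-d}e^{-|z|^2}$ on $\CC^d$. For $\mathbf{r}\in(0,\infty)^d$ we set $P_{\mathbf{r}}f(z)=f(\mathbf{r}z)$, and we write $P_r$ when all entries equal $r$. A change of variables shows that
\[\lim_{\alpha\to\infty}\|P_{\sqrt{\alpha}}f\|_{A^p_\alpha(\DD^d)}=\|f\|_p\]
for every analytic polynomial $f$.

It will suffice to work with polynomials. Indeed, the sub-mean value inequality applied to $w\mapsto|f(z+w)|^pe^{-2\mre\langle w,z\rangle}$ gives
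\[|f(z)|^p\leq e^{|z|^2}\|f\|_p^p.\]
If $\|f\|_p<\infty$ and $\rho<1$, it follows from this and Cauchy's estimates that the Taylor polynomials of $P_\rho f$ converge in $L^p(\gamma)$. We also have $\|P_\rho f\|_p\leq\|f\|_p$ by subharmonicity. Hence, by Fatou's lemma, given an entire function $f$ and finitely many pairs $(\mathbf{r},p)$, there are polynomials $f_n$ such that
\begin{equation} \label{eq:approx}
f_n\to f\ \text{ pointwise}\qquad\text{and}\qquad\|P_{\mathbf{r}}f_n\|_p\to\|P_{\mathbf{r}}f\|_p\ \text{ for each pair}.
\end{equation}

We call a smooth function $u\colon\CC^d\to\mathbb{R}$ \emph{regular} if all its derivatives of positive order are bounded. For an analytic polynomial $f$, an integer $n>\deg f$ and $\varepsilon>0$, let
\begin{equation} \label{eq:reg}
u=\tfrac12\log Q,\qquad Q(z)=|f(z)|^2+\varepsilon(1+|z|^2)^n.
\end{equation}
Then $u$ is plurisubharmonic, because $Q$ is a sum of squares of moduli of polynomials. It is regular, because every derivative of $Q$ is bounded by a multiple of $Q$. As $\varepsilon\to0$, the function $e^u$ decreases to $|f|$.

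\subsection{The Gaussian limit} Here is the main result.

\begin{thm} \label{thm:convex}
Let $f\not\equiv0$ be an entire function on $\CC^d$. Then
\[(\log r_1,\ldots,\log r_d,\log p)\longmapsto\log\|P_{\mathbf{r}}f\|_p\]
is a convex function from $\mathbb{R}^{d+1}$ to $(-\infty,\infty]$. Moreover,
\begin{equation} \label{eq:janson}
\|P_sf\|_q\leq\|P_rf\|_p\qquad\text{if}\quad s\leq r\quad\text{and}\quad s^2q\leq r^2p.
\end{equation}
\end{thm}

Inequality \eqref{eq:janson} is the theorem of Janson and Carlen, which was extended to logarithmically subharmonic functions in \cite{GKL10}. For a homogeneous polynomial of degree $n$ it gives $\|f\|_4\leq2^{n/2}\|f\|_2$, and $\|f\|_p\geq(p/2)^{n/2}\|f\|_2$ when $p\leq2$. Convexity allows us to read off the exponent from the fourth moment.

\begin{cor} \label{cor:reverse}
Let $f\not\equiv0$ be entire with $\|f\|_4<\infty$, and define $k\geq0$ by $\|f\|_4=2^{k/2}\|f\|_2$. Then
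\[\|f\|_p\geq(p/2)^{k/2}\|f\|_2\]
for $0<p\leq2$ and for $p\geq4$. The opposite inequality holds for $2\leq p\leq4$.
\end{cor}
\begin{proof}
Compare the convex function $t\mapsto\log\|f\|_{e^t}$ with its secant through $t=\log2$ and $t=\log4$.
\end{proof}

The monomials $z^n$ show that the exponent $k/2$ is best possible; see \eqref{eq:monomial} below. The lower bounds have no analogue for general measurable functions, as one sees from characteristic functions.

We turn to the proof of Theorem~\ref{thm:convex}. Let $(B_t)_{0\leq t\leq1}$ be Brownian motion in $\CC^d$ with generator $\Delta$, so that $B_1$ has law $\gamma$. A \emph{control} is a bounded $\CC^d$-valued process $v$ that is progressively measurable for the filtration of $B$. We associate with it
\[V_t=\int_0^tv_s\,ds,\qquad A(v)=\int_0^1|v_t|^2\,dt,\qquad M(v)=2\mre\int_0^1\sum_{j=1}^d\overline{v_t^j}\,dB_t^j.\]
The stochastic integral has quadratic variation $2A(v)$. Hence
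\begin{equation} \label{eq:expmart}
\EE\,e^{\theta M(v)-\theta^2A(v)}=1,\qquad\theta\in\mathbb{R},
\end{equation}
and Girsanov's theorem states that, for measurable $G\geq0$,
\begin{equation} \label{eq:girsanov}
\EE\big[e^{-M(v)-A(v)}G(B_1+V_1)\big]=\int G\,d\gamma.
\end{equation}

The next lemma is a special case of the formula from \cite{Borell00,BD98}; see also \cite{Lehec13}. The optimal control is known as the F\"ollmer drift. Since we need several features of the proof, we include it.

\begin{lem} \label{lem:control}
If $u$ is regular, then
\begin{equation} \label{eq:BD}
\log\int e^u\,d\gamma=\max_v\,\EE\big[u(B_1+V_1)-A(v)\big].
\end{equation}
The maximum is attained by a control for which
\begin{equation} \label{eq:optimal}
u(B_1+V_1)-\log\int e^u\,d\gamma=A(v)+M(v),
\end{equation}
and for which $B_1+V_1$ has law $e^u\,d\gamma/\int e^u\,d\gamma$.
\end{lem}
\begin{proof}
Let $U(t,z)=\log\EE\,e^{u(z+B_{1-t})}$. Its first and second derivatives in $z$ are bounded, and the heat equation for $e^U$ reads
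\begin{equation} \label{eq:HJ}
\partial_tU+\Delta U+|\partial U|^2=0.
\end{equation}
Put $X_t=B_t+V_t$ and $w_t=\overline{\partial}U(t,X_t)$. It\^o's formula and \eqref{eq:HJ} give
\[u(X_1)-U(0,0)=A(v)-A(v-w)+M(w).\]
Taking expectations, we see that the right-hand side of \eqref{eq:BD} is at most $U(0,0)$. The equation $dX_t=dB_t+\overline{\partial}U(t,X_t)\,dt$ has a strong solution, since its drift is bounded and Lipschitz. For this solution $v=w$, which yields both equality in \eqref{eq:BD} and \eqref{eq:optimal}. The last statement follows on inserting \eqref{eq:optimal} in \eqref{eq:girsanov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By \eqref{eq:approx} we may assume that $f$ is a polynomial. By dominated convergence we may then replace $|f|$ by $e^u$, with $u$ as in \eqref{eq:reg}. Set
\[\Psi(\mathbf{r},p)=\frac1p\log\int e^{pu(\mathbf{r}z)}\,d\gamma(z).\]
Let $a\in\CC^d$ have nonzero entries and let $\lambda\in\CC\setminus\{0\}$. We apply Lemma~\ref{lem:control} to $z\mapsto|\lambda|^2u(az)$, replace $v$ by $\lambda v$, and divide by $|\lambda|^2$. As $\gamma$ is invariant under rotation of each variable, the result is
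\begin{equation} \label{eq:key}
\Psi\big((|a_j|)_j,|\lambda|^2\big)=\max_v\,\EE\big[u\big(a(B_1+\lambda V_1)\big)-A(v)\big].
\end{equation}
The parameters now appear holomorphically inside a plurisubharmonic function, and not at all in the cost $A(v)$.

Given $(\mathbf{r},p)$ and $(\mathbf{s},q)$, define on the strip $0\leq\mre\zeta\leq1$ the bounded analytic functions
\[a_j(\zeta)=r_j^{1-\zeta}s_j^{\zeta},\qquad\lambda(\zeta)=p^{(1-\zeta)/2}q^{\zeta/2}.\]
For a fixed control $v$, the function
\[J(\zeta)=\EE\big[u\big(a(\zeta)(B_1+\lambda(\zeta)V_1)\big)-A(v)\big]\]
is bounded, continuous and subharmonic. By \eqref{eq:key} it is at most $\Psi(\mathbf{r},p)$ on the line $\mre\zeta=0$ and at most $\Psi(\mathbf{s},q)$ on the line $\mre\zeta=1$. The three lines theorem gives
\[J(\theta)\leq(1-\theta)\Psi(\mathbf{r},p)+\theta\Psi(\mathbf{s},q),\qquad0<\theta<1.\]
Maximizing over $v$ and using \eqref{eq:key} again, we obtain the asserted convexity.

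For \eqref{eq:janson}, fix $v$ and consider the plurisubharmonic function
\[(a,b)\longmapsto\EE\big[u(aB_1+bV_1)-A(v)\big],\qquad(a,b)\in\CC^2.\]
By \eqref{eq:key} it is at most $\Psi(r,p)$ on the torus $|a|=r$, $|b|=r\sqrt{p}$. The maximum principle gives the same bound at $(s,s\sqrt{q})$, and maximizing over $v$ yields $\Psi(s,q)\leq\Psi(r,p)$.
\end{proof}

\subsection{Finite weights} On the critical lines $\alpha=bp$ we can prove convexity in $p$, rather than in $\log p$, for every weight.

\begin{thm} \label{thm:disc}
Let $b>0$ and let $f\not\equiv0$ be analytic in $\DD$. Then $\log\|f\|_{A^p_{bp}(\DD)}$ is a convex function of $p\geq1/b$.
\end{thm}

In particular, the decreasing sequence $(\|f\|_{A^n_n(\DD)})_{n\geq1}$ considered in \cite{BBHOP} is logarithmically convex. Its first three terms satisfy
\[\|f\|_{A^2_2(\DD)}^2\leq\|f\|_{H^1(\DD)}\|f\|_{A^3_3(\DD)},\]
which refines Carleman's inequality because $\|f\|_{A^3_3(\DD)}\leq\|f\|_{A^2_2(\DD)}$.

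\begin{proof}
After a dilation we may suppose that $f$ is analytic in the closed disc, and by continuity that $\alpha=bp>1$. Normalize $f$ so that $F(w)=|f(w)|^{1/b}(1-|w|^2)$ has maximum $1$. Let $\mu(t)$ be the measure of $\{F>t\}$ with respect to $(1-|w|^2)^{-2}\,dm(w)$. Kulikov \cite[Thm.~2.1]{Kulikov22} proved that $t(\mu(t)+1)$ is decreasing on $(0,1)$. There is therefore a positive measure $\nu$ on $(0,1]$ such that $t(\mu(t)+1)=1+\nu((t,1])$ for almost every $t$. It follows that
\[\|f\|_{A^p_\alpha(\DD)}^p=\alpha(\alpha-1)\int_0^1t^{\alpha-1}\mu(t)\,dt=1+\alpha\int t^{\alpha-1}\,d\nu(t).\]
There is nothing to prove if $\nu=0$. Otherwise, the logarithm $y(\alpha)$ of the last integral is decreasing and convex, and $\log\|f\|_{A^p_\alpha(\DD)}=b\,G(\alpha,y(\alpha))$ with
\[G(\alpha,y)=\frac{\log(1+\alpha e^y)}{\alpha}=\int_0^{e^y}\frac{ds}{1+\alpha s}.\]
Here $G_{\alpha\alpha}>0$. Since $G_y=(\alpha+e^{-y})^{-1}$, we also have $G_y>0$, $G_{yy}>0$ and $G_{\alpha y}<0$. Thus every term of
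\[\frac{d^2}{d\alpha^2}G(\alpha,y(\alpha))=G_{\alpha\alpha}+2G_{\alpha y}y'+G_{yy}(y')^2+G_yy''\]
is nonnegative.
\end{proof}

\begin{question}
Is $\log\|f\|_{A^p_{bp}(\DD^d)}$ a convex function of $\log p$ for $p\geq1/b$? Theorem~\ref{thm:convex} gives a positive answer in the limit $b\to\infty$.
\end{question}

\section{Inequalities in infinitely many variables} \label{sec:class}
The natural coordinates for the norm $\|P_rf\|_p$ are
\[\xi(r,p)=\big(\log r,\,\log(r\sqrt{p})\big)\in\mathbb{R}^2.\]
Let $\mathcal{K}$ denote the cone of convex functions on $\mathbb{R}^2$ that are increasing in each variable. Theorem~\ref{thm:convex} says that if $f$ is a nonzero analytic polynomial, then $\log\|P_rf\|_p$ belongs to $\mathcal{K}$ as a function of $\xi(r,p)$. These functions in fact generate all of $\mathcal{K}$, in the following sense.

\begin{thm} \label{thm:class}
Fix real numbers $c_i$ and positive numbers $r_i$ and $q_i$, for $i=1,\ldots,l$. The following statements are equivalent.
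\begin{enumerate}
\item[(a)] Every nonzero analytic polynomial $f$, in any number of variables, satisfies
\[\prod_{i=1}^l\|P_{r_i}f\|_{q_i}^{c_i}\leq1.\]
\item[(b)] The product in \textup{(a)} is bounded by a constant independent of $f$ and of the number of variables.
\item[(c)] $\sum_{i=1}^lc_i\,\phi(\xi(r_i,q_i))\leq0$ for every $\phi\in\mathcal{K}$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:convex} shows that (c) implies (a), and (a) trivially implies (b). Assume (b) and fix $\phi\in\mathcal{K}$. It suffices to construct polynomials $f_n$ with
\begin{equation} \label{eq:realize}
\lim_{n\to\infty}\frac1n\log\|P_{r_i}f_n\|_{q_i}=\phi(\xi(r_i,q_i)),\qquad i=1,\ldots,l.
\end{equation}

We first realize the two coordinates. Write $(x,y)=\xi(r,p)$, where $(r,p)$ is any of the pairs $(r_i,q_i)$. Since $\|z^k\|_p^p=\Gamma(1+kp/2)$, Stirling's formula shows that $g_k(z)=(2e/k)^{k/2}z^k$ satisfies
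\begin{equation} \label{eq:monomial}
\log\|P_rg_k\|_p=ky+o(k).
\end{equation}
Next let $h_k=(N\,k!)^{-1/2}(z_1^k+\cdots+z_N^k)$. For fixed $k\geq1$, the central limit theorem and the Marcinkiewicz--Zygmund inequality show that $\|h_k\|_p\to\Gamma(1+p/2)^{1/p}$ as $N\to\infty$. Choosing $N=N(k)$ sufficiently large and using homogeneity, we get
\[\log\|P_rh_k\|_p=kx+O(1).\]

Let $\ell_i(x,y)=a_ix+b_iy+e_i$ be a supporting affine function of $\phi$ at $\xi(r_i,q_i)$. Then $a_i,b_i\geq0$, since $\phi$ is increasing, and $\phi=\max_i\ell_i$ at each of the $l$ points. Set
\[F_{i,n}=e^{ne_i}\,h_{\lfloor na_i\rfloor+1}\,g_{\lfloor nb_i\rfloor+1},\qquad f_n=\sum_{i=1}^lF_{i,n},\]
where all the $2l$ factors depend on disjoint sets of variables. Then $\log\|P_rF_{i,n}\|_p=n\ell_i(x,y)+o(n)$. Each $F_{i,n}$ vanishes at the origin, so the sub-mean value inequality in the remaining variables gives the first of the estimates
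\[\max_i\|P_rF_{i,n}\|_p\leq\|P_rf_n\|_p\leq l^{\max(1,1/p)}\max_i\|P_rF_{i,n}\|_p.\]
The second is elementary, and \eqref{eq:realize} follows.
\end{proof}

\begin{remark}
Condition (c) means that the positive part of the measure $\sum_ic_i\delta_{\xi(r_i,q_i)}$ is dominated by its negative part in the increasing convex order. For instance, if $0<\theta<1$, then
\[\|f\|_s\leq C\|f\|_p^{1-\theta}\|f\|_q^\theta\]
holds with $C$ independent of the dimension if and only if $s\leq p^{1-\theta}q^\theta$.
\end{remark}

No Hardy or Bergman space of the infinite polydisc can satisfy an inequality that is missing from this list.

\begin{cor} \label{cor:necessary}
Let $\alpha_i\geq1$, and suppose that $\prod_{i=1}^l\|P_{r_i}f\|_{A^{q_i}_{\alpha_i}(\DD^\infty)}^{c_i}$ is bounded as $f$ ranges over the nonzero analytic polynomials. Then
\[\sum_{i=1}^lc_i\,\phi\big(\xi(r_i/\sqrt{\alpha_i},q_i)\big)\leq0\qquad\text{for every }\phi\in\mathcal{K}.\]
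\end{cor}
\begin{proof}
Given a polynomial $f$, let $f_N$ be obtained by substituting $N^{-1/2}(w_{j,1}+\cdots+w_{j,N})$ for each variable $z_j$. The measure $m_\alpha$ is rotation invariant and has variance $1/\alpha$. As in the previous proof, the central limit theorem gives
\[\lim_{N\to\infty}\|P_rf_N\|_{A^p_\alpha(\DD^\infty)}=\|P_{r/\sqrt{\alpha}}f\|_p.\]
Hence statement (b) of Theorem~\ref{thm:class} holds with $r_i/\sqrt{\alpha_i}$ in place of $r_i$.
\end{proof}

Let us also express Theorem~\ref{thm:convex} in terms of Dirichlet series. Let $X$ be the completely multiplicative function whose values $X(p_j)$ are independent standard complex Gaussian variables. For a Dirichlet polynomial $f(s)=\sum_na_nn^{-s}$, put
\[\|f\|_{\mathscr{F}^p}^p=\EE\Big|\sum_na_nX(n)\Big|^p.\]
The translation $T_\sigma f(s)=f(s+\sigma)$ corresponds to $P_{\mathbf{r}}$ with $\log r_j=-\sigma\log p_j$, and we obtain the following three lines theorem.

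\begin{cor}
If $f$ is a nonzero Dirichlet polynomial, then $\log\|T_\sigma f\|_{\mathscr{F}^p}$ is a convex function of $(\sigma,\log p)$.
\end{cor}

This fails in $\mathscr{H}^p$ and $\mathscr{A}^p$, where the norm of $1+2^{-s}$ is a bounded and strictly increasing function of $p$. The condition of Corollary~\ref{cor:necessary} is therefore not sufficient for a fixed finite weight.

\section{Duality and Hankel forms} \label{sec:dual}
For $1<p<\infty$, the dual of the space of entire functions in $L^p(\gamma)$ is a space of the same kind, with the conjugate exponent and a rescaled measure \cite{JPR87}. The identification is not isometric for $p\neq2$, and the constants involved were studied by Gryc and Kemp \cite{GK11}. Their upper bound grows exponentially with $d$. The next result gives a dimension-free estimate for the pairing. Note that H\"older's inequality requires $1/p+1/q\leq1$, and gives nothing when $p<1$.

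\begin{thm} \label{thm:holder}
Let $0<p,q<\infty$. If $pq\geq4$, then
\begin{equation} \label{eq:holder}
\left|\int_{\CC^d}f\overline{g}\,d\gamma\right|\leq\|f\|_p\|g\|_q
\end{equation}
for all analytic polynomials $f$ and $g$. If $pq<4$, then \eqref{eq:holder} fails with any constant, already for $d=1$.
\end{thm}
\begin{proof}
Let $u$ and $\tilde u$ be the regularizations \eqref{eq:reg} of $f$ and $g$, formed with the same $n>\max(\deg f,\deg g)$. For $0\leq t\leq1$ and $z,w\in\CC^d$, define
\begin{align*}
U(t,z)&=\frac1p\log\EE\,e^{pu(z+B_{1-t})},\qquad W(t,w)=\frac1q\log\EE\,e^{q\tilde u(w+B_{1-t})},\\
K(t,z,w)&=\EE\big[f(z+B_{1-t})\overline{g(w+B_{1-t})}\big].
\end{align*}
The function $K$ is a polynomial in $t$, $z$ and $\overline{w}$. By the heat equation and \eqref{eq:HJ},
\begin{equation} \label{eq:three}
\begin{gathered}
\partial_tU=-\Delta U-p|\partial U|^2,\qquad\partial_tW=-\Delta W-q|\partial W|^2,\\
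\partial_tK=-\sum_{j=1}^dK_{z_j\overline{w}_j}.
\end{gathered}
\end{equation}
Fix $\delta>0$. We claim that
\[R=\log|K|-U-W-\delta(1-t)\]
is nonpositive. Evaluating at $t=0$, $z=w=0$, and letting $\delta$ and $\varepsilon$ tend to $0$, will then give \eqref{eq:holder}.

Clearly $R\leq0$ when $t=1$. Jensen's inequality and subharmonicity give $U\geq u$ and $W\geq\tilde u$. By the choice of $n$, it follows that $R\to-\infty$ as $|z|+|w|\to\infty$, uniformly in $t$. If the claim is false, then $R$ has a positive maximum at a point where $t<1$ and $K\neq0$. At that point $\partial_tR\leq0$. Let $L$ be a branch of $\log K$ nearby; it is analytic in $z$ and $\overline{w}$. The first order conditions in $z$ and $w$ are
\[L_{z_j}=2U_{z_j},\qquad L_{\overline{w}_j}=2W_{\overline{w}_j}.\]
The Laplacian of $\zeta\mapsto R(t,z+\zeta,w+\zeta)$ is nonpositive at $\zeta=0$, which means that
\[\mre\sum_{j=1}^dL_{z_j\overline{w}_j}\leq\Delta U+\Delta W.\]
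Since $\partial_tL=-\sum_j(L_{z_j\overline{w}_j}+L_{z_j}L_{\overline{w}_j})$, these relations and \eqref{eq:three} yield
\[\partial_tR\geq p|\partial U|^2+q|\partial W|^2-4|\partial U||\partial W|+\delta.\]
The right-hand side is positive when $pq\geq4$, and we have reached a contradiction.

For the converse, take $f(z)=e^{az}$ and $g(z)=e^{bz}$ with $a,b>0$. Their Taylor series converge in every $L^s(\gamma)$, $s<\infty$. The two sides of \eqref{eq:holder} are $e^{ab}$ and $e^{(pa^2+qb^2)/4}$, and the ratio is unbounded if $pq<4$.
\end{proof}

\begin{remark}
Let $H_\varphi(f,g)=\int fg\overline{\varphi}\,d\gamma$ be the Hankel form on the Fock space with polynomial symbol $\varphi$. Then $\|H_\varphi\|_{S_4}=\|\varphi\|_4$, as one checks by polarizing both fourth powers and testing on exponentials. Theorem~\ref{thm:holder} with $p=1$ thus says that the $S_4$ norm of a Hankel form dominates the norm of its symbol as a functional on the entire functions in $L^1(\gamma)$. Ma, Lu and Zu \cite{MLZ} proved the corresponding statement for the Hardy space of the infinite torus, by a different method. In the Gaussian setting, their threshold $4$ is one point on the curve $pq=4$.
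\end{remark}

\section{Small values of entire functions} \label{sec:small}
The Carbery--Wright inequality \cite{CW01} shows that if $f$ is a polynomial of degree $n$, then
\[\gamma\big(|f|<e^{-L}\|f\|_2\big)\leq Cn\,e^{-cL/n}.\]
See also \cite{NSV03}. This bound is poor for polynomials of high degree that are nevertheless nearly constant in size. The fourth moment detects such behaviour, but the Paley--Zygmund inequality only provides a set of measure about $(\|f\|_2/\|f\|_4)^4$ on which $f$ is large. For entire functions it controls $f$ on nearly the whole space.

\begin{thm} \label{thm:small}
Let $k\geq1$, and let $f\not\equiv0$ be an entire function on $\CC^d$ with $\|f\|_4\leq e^k\|f\|_2<\infty$. Then, for every $L>0$,
\[\gamma\big(|f|<e^{-L}\|f\|_2\big)\leq C\sqrt{k}\,\exp\big(-c\min(L/k,\sqrt{L})\big).\]
\end{thm}

We will restrict $f$ to a random complex line and use the following estimate in one variable \cite[Thm.~4.4.5]{Hormander}.

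\begin{lem} \label{lem:hormander}
If $\psi$ is subharmonic in $\DD$, with $\psi(0)=0$ and $\psi<1$, then $\int_{|\zeta|<1/2}e^{-\psi}\,dm\leq C$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By \eqref{eq:approx} and Fatou's lemma we may assume that $f$ is a polynomial, at the cost of doubling $k$. Normalize $\|f\|_2=1$ and put $E=\max(16k,\sqrt{L})$. Let $Q$ be as in \eqref{eq:reg}, with $\varepsilon$ so small that
\[\int(Q-|f|^2)\,d\gamma\leq e^{-E}\qquad\text{and}\qquad\int Q^2\,d\gamma\leq2e^{4k}.\]
Let $v$ be the optimal control of Lemma~\ref{lem:control} for the regular function $\log Q$, and abbreviate $A=A(v)$ and $M=M(v)$. The law of $B_1+V_1$ is $Q\,d\gamma/\int Q\,d\gamma$, and $\int Q\,d\gamma\geq1$. Hence
\begin{equation} \label{eq:large}
\PP\big(|f(B_1+V_1)|<e^{-E}\big)\leq e^{-2E}+e^{-E}.
\end{equation}
By \eqref{eq:optimal}, we also have $\EE\,e^{A+M}\leq\int Q^2\,d\gamma\leq2e^{4k}$. H\"older's inequality and \eqref{eq:expmart} give
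\[\EE\,e^{A/6}\leq\big(\EE\,e^{A+M}\big)^{1/3}\big(\EE\,e^{-M/2-A/4}\big)^{2/3}\leq2e^{4k/3},\]
and consequently
\begin{equation} \label{eq:energy}
\PP(A>E)\leq2e^{-E/12}.
\end{equation}

Let $\tilde v$ be the control that agrees with $v$ as long as $\int_0^t|v_s|^2\,ds\leq E$, and vanishes afterwards. Then $A(\tilde v)\leq E$, and $\tilde V_1=V_1$ on the event $A\leq E$. Consider the random polynomial
\[\phi(\lambda)=f(B_1+\lambda\tilde V_1),\qquad\lambda\in\CC.\]
By \eqref{eq:expmart}, the density $D=e^{-M(\lambda\tilde v)-A(\lambda\tilde v)}$ satisfies
\[\EE D^2\leq e^{2|\lambda|^2E}\qquad\text{and}\qquad\EE D^{-1}\leq e^{2|\lambda|^2E}.\]
Combining these bounds with \eqref{eq:girsanov} and the Cauchy--Schwarz inequality, we obtain
\begin{align}
\EE|\phi(\lambda)|&\leq e^{|\lambda|^2E}, \label{eq:upper}\\
\gamma\big(|f|<e^{-L}\big)^2&\leq e^{2|\lambda|^2E}\,\PP\big(|\phi(\lambda)|<e^{-L}\big). \label{eq:transfer}
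\end{align}

The maximum of $|\phi|$ on the disc $|\lambda-1|\leq4$ is at most $9$ times its mean over the circle $|\lambda-1|=5$. By \eqref{eq:upper}, this maximum has expectation at most $9e^{36E}$. In view of \eqref{eq:large} and \eqref{eq:energy}, the inequalities
\[|\phi(1)|\geq e^{-E}\qquad\text{and}\qquad\max_{|\lambda-1|\leq4}|\phi(\lambda)|\leq e^{37E}\]
therefore hold outside an event of probability at most $13e^{-E/12}$. When they hold, Lemma~\ref{lem:hormander} applies to
\[\psi(\zeta)=\frac{1}{39E}\log\left|\frac{\phi(1+4\zeta)}{\phi(1)}\right|.\]
It shows that the set of $\lambda$ with $|\lambda-1|<2$ and $|\phi(\lambda)|<e^{-L}$ has area at most $Ce^{-L/(39E)}$. We now average \eqref{eq:transfer} over the disc $|\lambda|<E^{-1/2}$ and use Fubini's theorem to get
\[\gamma\big(|f|<e^{-L}\big)^2\leq C\big(e^{-E/12}+Ee^{-L/(39E)}\big).\]
If $\sqrt{L}\leq16k$, then $E=16k\geq L/(16k)$ and the right-hand side is at most $Cke^{-cL/k}$. Otherwise $E=\sqrt{L}$, and it is at most $Ce^{-c\sqrt{L}}$.
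\end{proof}

Each feature of the estimate is needed. For $f(z)=z^n$ we may take $k=n$, and
\[\gamma\big(|f|<e^{-L}\|f\|_2\big)=1-\exp\big(-(n!)^{1/n}e^{-2L/n}\big).\]
This is bounded below for $L\leq\frac12k\log k$, so the factor $\sqrt{k}$ cannot be replaced by a constant, and the rate $L/k$ is of the right order. As for the term $\sqrt{L}$, let
\[f(z)=\big((1-w)e^w\big)^n,\qquad w=\frac{z}{2\sqrt{n}}.\]
Since $|(1-w)e^w|\leq e^{|w|^2/2}$, we have $\|f\|_4^4\leq2$, while $\|f\|_2\geq|f(0)|=1$. Thus $k=1$ is admissible. On the other hand, $|f|<e^{-n^2}$ on the disc $|w-1|<e^{-n-2}$, which has Gaussian measure at least $e^{-22n}$.

\begin{remark}
Suppose that $f_n$ are analytic polynomials, of arbitrary degrees, with $\|f_n\|_4\leq n^a\|f_n\|_2$ for a fixed $a>0$. Theorem~\ref{thm:small} shows that $|f_n|\geq n^{-O(\log\log n)}\|f_n\|_2$ with probability tending to one. An example is the permanent of an $n\times n$ Gaussian matrix, for which $\|f_n\|_4^4=(n+1)\|f_n\|_2^4$ by \cite{AA13}. For the permanent and the hafnian, stronger polynomial bounds were recently obtained in \cite{KL26} and \cite{Pant26}, using the row expansions of these polynomials. Theorem~\ref{thm:small} needs no such structure, and the monomials show that the factor $\log\log n$ cannot be removed in general.
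\end{remark}

\end{document}
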